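\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A Short Proof of the Grokop--Tse Constraints\\ on Multicast Capacity Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A broadcast channel with three receivers can carry seven independent messages, one for each nonempty set of
receivers. Grokop and Tse determined which rate vectors are achievable on every channel that supports a given vector
$\R^*$. The answer is described by a cone with fifteen inequalities and sixteen extremal rays. We give a short proof of
their theorem that can be checked by hand. In suitable coordinates seven of the rays point along the axes, and the
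polyhedral computation previously done by computer reduces to Hall's theorem and a matching in a triangle. All fifteen
converse bounds follow from one chain rule argument. A short proof of the companion theorem for the multiple access
channel is also given.
\end{abstract}

\section{Introduction}

A code for a broadcast channel can be used at rates other than those it was designed for. With two receivers, a common
bit can be spent on a private message, and two private bits can be loaded with the same data to make a common bit. With
three receivers there is a further possibility: three bits, each heard by a different pair, can deliver two bits to
everyone. None of these conversions depends on the channel. Grokop and Tse \cite{GT} found sixteen of them for three
receivers, and showed that they account for everything that follows from the achievability of one rate vector.

The proof in \cite{GT} uses the program {\it polymake} to show that the sixteen conversions generate the cone defined by
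fifteen inequalities. It derives fourteen of the inequalities from lemmas on three-way mutual information, and the
remaining one by a separate argument. In \cite{Tian} Tian solves the problem for symmetric rates and any number of
receivers, under the name of the latent capacity region. In \cite{SLC} Salimi, Liu and Cui obtain the converse from
submodularity alone. They treat the four families of bounds beyond the cut-set bounds one by one, and again as cases of
a general theorem on broadcast networks. In \cite{RV16} (see also \cite{RV20}) Romero and Varanasi reprove achievability
for the underlying noiseless network by rate splitting and superposition coding, reaching the fifteen inequalities by
computer-aided Fourier--Motzkin elimination. We know of no earlier proof of the direct part that does without a
computer.

Why these fifteen inequalities? Compare the rates we have with the rates we want, and record seven surpluses: one for
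each private message, a total for each receiver, and a total over the four shared messages. Seven of the conversions
each spend one of these surpluses and leave the other six alone. So it is enough to make all seven nonnegative. Three of
the inequalities say that the receiver totals are nonnegative already. Seven are Hall's conditions for paying the
private deficits out of the totals of the other receivers. The last five say that pairing up the spare private bits then
covers any deficit in the shared total.

For the converse we list the messages and the link signals in order of decreasing weight and apply the chain rule. This
device is borrowed from Edmonds' greedy algorithm \cite{Edmonds} and from the chain rule proof of Shearer's lemma
\cite{Rad}. Handling messages and link signals together follows \cite{Tian,SLC}. The conversions and the test channels
are those of \cite{GT}, with random erasures added to the channels to accommodate arbitrary real rates. Beyond textbook
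facts, the only result we quote is the weighted form of Hall's theorem.

Sections 2 and 3 fix notation and definitions, and Section 4 states the results. Section 5 proves the main theorem.
Section 6, which is not needed for it, treats the multiple access channel. Two auxiliary lemmas are in the appendix.

\section{Preliminary Notation}

The letters $I,J$ range over nonempty sets of users, and we write $12$ for $\{1,2\}$. With three users, $(i,j,k)$ is
an ordering of $1,2,3$, and the components of a vector are listed in the order $1,2,3,12,13,23,123$. The unit vectors are
$\e_I$, and $\preceq$ compares vectors componentwise. For $\mathbf{x}\in\mathbb{R}^7$ put
\[
u_i=\sum_{I\ni i}x_I,\qquad s=x_{12}+x_{13}+x_{23}+x_{123}.
\]
Since $x_{ij}=x_k+s-u_k$, the seven numbers
\begin{equation}\label{eq:coords}
x_1,\ x_2,\ x_3,\qquad u_1,\ u_2,\ u_3,\qquad s
\end{equation}
determine $\mathbf{x}$. We use them as coordinates.

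\section{Problem Setup}

Consider a discrete memoryless broadcast channel with three receivers. A code of length $n$ and rate
$\R\in\mathbb{R}^7_+$ carries independent uniform messages of $\lfloor nR_I\rfloor$ bits, and receiver $j$ must decode
those with $j\in I$. A rate vector is achievable if the average probability of error can be made to vanish as
$n\to\infty$. The capacity region $\C$ is the closure of the set of achievable vectors. As usual $\C$ is convex, and
$(1-\delta)\R$ is achievable whenever $\R\in\C$ and $0<\delta<1$. The following notions are from \cite{GT}.

\begin{definition}
The $\R^*$-multicast region is the set of rate vectors that belong to every capacity region containing $\R^*$.
\end{definition}

\begin{definition}
A universal encoding/decoding operation maps messages $M_I$, from alphabets of sizes $2^{nR^M_I}$, to words $W_I$, from
alphabets of sizes $2^{nR^W_I}$, so that $(W_I)_{I\ni j}$ determines $(M_I)_{I\ni j}$ for each $j$. Its direction is the
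vector $\R^M-\R^W\neq0$, taken up to positive scaling. The operation is distinct if its direction is not a nonnegative
combination of other directions of universal operations. Distinct operations are counted by their directions.
\end{definition}

\begin{example}\label{ex:xor}
Let $M_{123}$ consist of two bits $a,b$, and set $W_{12}=a$, $W_{13}=b$, $W_{23}=a\oplus b$. Every receiver sees two of
these words and recovers $a$ and $b$. The direction is $2\e_{123}-\e_{12}-\e_{13}-\e_{23}$.
\end{example}

In a multiple access channel with $L$ transmitters, message $I$ is known to the transmitters in $I$ and one receiver
decodes everything. The definitions are the same, except that in a universal operation each transmitter in $J$ must be
able to compute $W_J$, and the words together must determine all the messages.

\section{Results}

Let $\mathbf{G}$ be the $7\times15$ matrix whose columns are the vectors $\mathbf{g}$ of Table~\ref{tab:G} and their
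images under permutations of the receivers. Let $\mathbf{H}$ be the $7\times16$ matrix whose columns are the vectors
$\mathbf{h}$ of Table~\ref{tab:H}. These are the matrices $\mathbf{G}_{BC,3}$ and $\mathbf{H}_{BC,3}$ of \cite{GT}, and
the tables give the column numbers used there.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
columns & $\mathbf{g}$ for $(i,j,k)=(1,2,3)$ & $\mathbf{g}^T\mathbf{x}$ & $P$\\
\hline\hline
1--3 & $(1,0,0,1,1,0,1)$ & $u_i$ & $\emptyset$\\
\hline
4--6 & $(1,1,0,1,1,1,1)$ & $s+x_i+x_j$ & $\emptyset$\\
7 & $(1,1,1,1,1,1,1)$ & $s+x_1+x_2+x_3$ & $\emptyset$\\
11 & $(1,1,1,2,2,2,2)$ & $2s+x_1+x_2+x_3$ & $\{1,2,3\}$\\
\hline
8--10 & $(1,1,1,2,1,1,2)$ & $x_k+u_i+u_j$ & $\{i,j\}$\\
12--14 & $(2,2,1,2,2,2,3)$ & $x_i+x_j+u_1+u_2+u_3$ & $\{1,2,3\}$\\
15 & $(2,2,2,2,2,2,3)$ & $x_1+x_2+x_3+u_1+u_2+u_3$ & $\{1,2,3\}$\\
\hline
\end{tabular}
\caption{The fifteen inequalities. The sets $P$ are used in the converse.}\label{tab:G}
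\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|l|l|l|}
\hline
type & columns & $\mathbf{h}$ & operation & effect of adding $\mathbf{h}$ to $\mathbf{x}$\\
\hline\hline
(a) & 4,5,7,9,11,12 & $\e_i-\e_{ij}$ & $W_{ij}=M_i$ & raises $x_i$, lowers $u_j$ and $s$\\
(b) & 1--3 & $\e_{ij}-\e_i-\e_j$ & $W_i=W_j=M_{ij}$ & raises $s$, lowers $x_i$ and $x_j$\\
\hline
(c) & 6,8,10 & $\e_{123}-\e_k-\e_{ij}$ & $W_k=W_{ij}=M_{123}$ & lowers $x_k$\\
(d) & 13--15 & $\e_{ij}-\e_{123}$ & $W_{123}=M_{ij}$ & lowers $u_k$\\
(e) & 16 & $2\e_{123}-\e_{12}-\e_{13}-\e_{23}$ & Example \ref{ex:xor} & lowers $s$\\
\hline
\end{tabular}
\caption{The sixteen operations. Each word shown is one bit. Each listed coordinate changes by one, and the other
coordinates in (\ref{eq:coords}) do not change.}\label{tab:H}
\end{table}

\begin{theorem}[Grokop and Tse]\label{thm:BC}
For every $\R^*\in\mathbb{R}^7_+$, the $\R^*$-multicast region of the three-receiver broadcast channel is the polytope of
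all $\R\in\mathbb{R}^7_+$ with
\begin{equation}\label{eq:region}
\mathbf{G}^T(\R-\R^*)\preceq0.
\end{equation}
The cone $\mathcal{K}=\{\mathbf{v}\in\mathbb{R}^7:\mathbf{G}^T\mathbf{v}\preceq0\}$ has exactly sixteen extremal rays,
spanned by the columns of $\mathbf{H}$. These are the directions of the distinct universal operations.
\end{theorem}

For the companion result, call a family $\mathcal{D}$ of nonempty subsets of $\{1,\dots,L\}$ a down-set if it contains
every nonempty subset of each of its members.

\begin{theorem}[Grokop and Tse, for $L=3$]\label{thm:MAC}
The $\R^*$-multicast region of the $L$-user multiple access channel consists of the nonnegative $\R$ with
\begin{equation}\label{eq:MAC}
\sum_{I\in\mathcal{D}}(R_I-R^*_I)\le0\quad\text{for every down-set }\mathcal{D}.
\end{equation}
The extremal rays of the associated cone are spanned by $-\e_{\{1,\dots,L\}}$ and the vectors $\e_{J\cup\{j\}}-\e_J$
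with $j\notin J$. These are the directions of the distinct universal operations.
\end{theorem}

For $L=3$ there are ten such rays, which \cite{GT} prints with the opposite sign. The eleven inequalities listed there
belong to the down-sets that are not disjoint unions of smaller ones, and the others in (\ref{eq:MAC}) are sums of
these.

\section{Proof of Theorem \ref{thm:BC}}

The direct part shows that a capacity region containing $\R^*$ contains every nonnegative solution of
(\ref{eq:region}). The converse part gives one channel whose capacity region contains $\R^*$ and obeys
(\ref{eq:region}). The statements about $\mathcal{K}$ then follow from the lemmas used along the way.

\subsection{Direct Part}

We first check that a single operation can be applied to any code.

\begin{lemma}\label{lem:op}
Let $\mathbf{h}$ be a column of $\mathbf{H}$ and let $t\ge0$. If $\mathbf{r}\in\C$ and $\mathbf{r}+t\mathbf{h}\succeq0$,
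then $\mathbf{r}+t\mathbf{h}\in\C$.
\end{lemma}

\begin{proof}
Since $\C$ is closed, we may scale $\mathbf{r}$ and $t$ by $1-\delta$ and assume that $\mathbf{r}$ is achievable. Take a
code of length $n$ and rate $\mathbf{r}$, and regard its seven inputs as the words $W_I$. Run $\lfloor nt\rfloor$ copies
of the operation in Table~\ref{tab:H}. There is room for them, because $r_I\ge t$ whenever $h_I=-1$. Fill the rest of
each $W_I$ with further bits of $M_I$, which then has $n(r_I+th_I)+O(1)$ bits in all.

The words need not be independent, so add to each, modulo two, an independent uniform string that the receivers
subtract after decoding. Averaged over these strings, the error probability is at most that of the original code. Some
fixed choice of strings does as well.
\end{proof}

The next lemma takes the place of the computer calculation.

\begin{lemma}\label{lem:cone}
If $\mathbf{G}^T\mathbf{x}\succeq0$, then $\mathbf{x}+\mathbf{H}\Delta=0$ for some $\Delta\in\mathbb{R}^{16}_+$.
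\end{lemma}

\begin{proof}
The seven columns of types (c), (d) and (e) lower the seven coordinates (\ref{eq:coords}) one at a time. It therefore
suffices to make all these coordinates nonnegative by adding nonnegative multiples of columns of types (a) and (b).
Below, $x_i,u_i,s$ denote the initial values, so every expression in Table~\ref{tab:G} is nonnegative. Put
$p_i=\max(x_i,0)$ and $d_i=\max(-x_i,0)$.

{\it Step 1: pay the private deficits.} Regard $d_i$ as a demand that may be met from the supplies $u_j\ge0$ with
$j\ne i$. For sets of one, two and three positive demands, Hall's conditions are
\[
-x_k\le u_i+u_j,\qquad -x_i-x_j\le u_1+u_2+u_3,\qquad -x_1-x_2-x_3\le u_1+u_2+u_3.
\]
These are the last three rows of Table~\ref{tab:G}. By Lemma~\ref{lem:hall} there are $y_{ij}\ge0$ with
$\sum_{j\neq i}y_{ij}=d_i$ and $\sum_{i\neq j}y_{ij}\le u_j$. Add $\sum_{i\ne j}y_{ij}(\e_i-\e_{ij})$. The private
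coordinates become $p_1,p_2,p_3$, the three $u$-coordinates stay nonnegative, and the last coordinate becomes
$s-d_1-d_2-d_3$.

{\it Step 2: pair up the private surpluses.} We use type (b), which does not change the $u$-coordinates. By symmetry
assume $p_1\ge p_2\ge p_3$.

If $p_1\ge p_2+p_3$, add the columns for the pairs $12$ and $13$ with coefficients $p_2$ and $p_3$. The private
coordinates stay nonnegative, and the last coordinate becomes
\[
s-d_1+x_2+x_3=\min(s+x_2+x_3,\ s+x_1+x_2+x_3)\ge0.
\]
Otherwise $p_3>0$, so $d_i=0$ and $p_i=x_i$ for all $i$. Add the column for each pair $ij$ with coefficient
$(x_i+x_j-x_k)/2\ge0$. The private coordinates become zero, and the last coordinate becomes
$s+(x_1+x_2+x_3)/2\ge0$.
\end{proof}

Now let $\R^*\in\C$, and let $\R\succeq0$ satisfy (\ref{eq:region}). Lemma~\ref{lem:cone} with $\mathbf{x}=\R^*-\R$
gives $\R=\R^*+\mathbf{H}\Delta$. We must carry out these operations in succession without making any rate negative.

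Suppose first that $\R^*$ and $\R$ are strictly positive. Apply the sixteen operations in turn at rates
$\Delta_1/N,\dots,\Delta_{16}/N$, and do this $N$ times. Every intermediate vector is within $O(1/N)$ of the segment
from $\R^*$ to $\R$, and so is positive for large $N$. Lemma~\ref{lem:op} gives $\R\in\C$.

In general it is enough that $\C$ contain some strictly positive vector $\mathbf{q}$. The positive case then applies to
$(1-\delta)\R^*+\delta\mathbf{q}$ and $(1-\delta)\R+\delta\mathbf{q}$, and we let $\delta\to0$. Such a $\mathbf{q}$
exists if the channel to each receiver has positive capacity, since we can serve the receivers one after another. If the
channel to receiver $i$ has zero capacity, then $R^*_I=0$ for all $I\ni i$, and $u_i\ge0$ forces $R_I=0$ for all
$I\ni i$. This receiver has nothing to decode, so we may give it an extra noiseless private link without affecting
whether $\R\in\C$. This completes the direct part.

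\subsection{Converse Part}

All fifteen bounds come from the following lemma.

\begin{lemma}\label{lem:entropy}
Let $M_I$ and $W_I$ be random variables with finite ranges, the $M_I$ being independent. Suppose that
$H\big((M_I)_{I\ni j}\mid(W_I)_{I\ni j}\big)\le\epsilon$ for $j=1,2,3$. Then for every column $\mathbf{g}$ of
$\mathbf{G}$,
\[
\sum_I g_IH(M_I)\le\sum_I g_IH(W_I)+O(\epsilon),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Table~\ref{tab:G} shows that $g_I$ is nondecreasing in $I$, and that the set $P$ listed beside $\mathbf{g}$ satisfies
\begin{enumerate}
\item[(i)] $g_I\le|I\cap P|$, unless $g_I=g_j$ for some $j\in I$;
\item[(ii)] $g_I\ge|I\cap P|$, unless $I=123$.
\end{enumerate}
Give $M_I$ and $W_I$ the weight $g_I$. List the fourteen variables by decreasing weight, starting with $W_{123}$ and
putting words before messages of equal weight. Define the nonnegative numbers
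\[
\mu_I=H(M_I\mid\text{earlier variables}),\qquad \eta_I=H(W_I)-H(W_I\mid\text{earlier variables}).
\]
The variables of weight at least $t$ form an initial segment of the list. By the chain rule their joint entropy is
$\sum_{I:g_I\ge t}(H(W_I)-\eta_I+\mu_I)$, and by independence it is at least $\sum_{I:g_I\ge t}H(M_I)$. Summing over
$t=1,2,3$ gives
\begin{equation}\label{eq:levels}
\sum_I g_IH(M_I)\le\sum_I g_IH(W_I)+\sum_I g_I(\mu_I-\eta_I).
\end{equation}
The eight variables with $I\ni j$ have joint entropy at most $\sum_{I\ni j}H(W_I)+\epsilon$. By the chain rule, and
because conditioning reduces entropy, it is at least $\sum_{I\ni j}(H(W_I)-\eta_I+\mu_I)$. Hence
\begin{equation}\label{eq:receiver}
\sum_{I\ni j}\mu_I\le\sum_{I\ni j}\eta_I+\epsilon.
\end{equation}
If $g_I=g_j$ for some $j\in I$, then every $W_J$ with $J\ni j$ precedes $M_I$, so $\mu_I\le\epsilon$. Therefore
\[
\sum_I g_I\mu_I\ \le\ \sum_I|I\cap P|\,\mu_I+O(\epsilon)\ \le\ \sum_I|I\cap P|\,\eta_I+O(\epsilon)
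\ \le\ \sum_I g_I\eta_I+O(\epsilon).
\]
The first step uses (i), the second is (\ref{eq:receiver}) summed over $j\in P$, and the third uses (ii) and
$\eta_{123}=0$. Substituting into (\ref{eq:levels}) proves the lemma.
\end{proof}

Given $\R^*$, fix an integer $b>\max_IR^*_I$ and consider a channel made of seven independent links. At each use, link
$I$ accepts $b$ bits, passes them with probability $R^*_I/b$, and erases them otherwise. Its output is seen by the
receivers in $I$. Link $I$ has capacity $R^*_I$, so $\R^*\in\C$.

Take codes of rate $\R$ for this channel with vanishing error probability. Let $M_I$ be the messages, $W_I$ the output
sequence of link $I$, and $E$ the erasure pattern of all the links. Apply Lemma~\ref{lem:entropy} with every entropy
conditioned on $E$, which is allowed because $E$ is independent of the messages. We have
$H(M_I\mid E)=\lfloor nR_I\rfloor$ and $H(W_I\mid E)\le nR^*_I$, and Fano's inequality gives $\epsilon=o(n)$. Dividing by
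$n$ and taking limits yields (\ref{eq:region}). This identifies the $\R^*$-multicast region, which is bounded by column~7
of $\mathbf{G}$ and so is a polytope.

Finally, Lemma~\ref{lem:entropy} with uniform messages and $\epsilon=0$ shows that the direction of every universal
operation lies in $\mathcal{K}$. In particular the columns of $\mathbf{H}$ lie in $\mathcal{K}$, and by
Lemma~\ref{lem:cone} they generate it. The cone contains no line, since the first three rows of Table~\ref{tab:G}
determine all the coordinates (\ref{eq:coords}). By Lemma~\ref{lem:irred} no generator is redundant. So the sixteen
columns span exactly the extremal rays, and a universal operation is distinct exactly when its direction is one of
them. \qed

\section{Proof of Theorem \ref{thm:MAC}}

Here Hall's theorem is the whole of the direct part. The converse uses the coordination channels of \cite{GT}.

\subsection{Direct Part}

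Assume (\ref{eq:MAC}), and let demand $R_I$ draw on the supplies $R^*_J$ with $J\subseteq I$. The neighbors of a family
of demands form a down-set containing that family, so Hall's conditions hold. Lemma~\ref{lem:hall} gives an allocation
$y_{IJ}$. Place a part of $M_I$ of rate $y_{IJ}$ in the word $W_J$. Every transmitter in $J$ knows this part. With
rounding and error probability handled as in Lemma~\ref{lem:op}, $\R^*\in\C$ implies $\R\in\C$.

To find the rays, draw an arc from each $J$ to each $J\cup\{j\}$, $j\notin J$, and one from $\{1,\dots,L\}$ to a new
vertex $\infty$ with $\e_\infty=0$. The vectors in the theorem are the differences $\e_{\rm head}-\e_{\rm tail}$, and
they lie in the cone. The allocation writes $\R-\R^*$, which can be any vector of the cone, as a nonnegative combination
of vectors $\e_I-\e_J$ with $J\subseteq I$ and vectors $\e_\infty-\e_J$. Each of these is a sum along a path, so the arcs
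generate the cone. A nonnegative combination of arcs equal to a given arc is a unit flow from its tail to its head. The
graph is acyclic and has no other path between these vertices, so every arc is extremal.

\subsection{Converse Part}

Fix an integer $m\ge1$ and put $b_J=\lceil mR^*_J\rceil$. At each channel use, every transmitter in $J$ submits $b_J$
bits to link $J$. With probability $1/m$ the channel is active, and otherwise it outputs an idle symbol. When it is
active, link $J$ outputs the submitted string if all the submissions agree, and a failure symbol if they do not.
Transmitters that agree see an erasure channel of capacity $b_J/m\ge R^*_J$, so $\R^*\in\C$.

Take codes of rate $\R$ with vanishing error probability, let $Y_J$ be the output sequence of link $J$, and condition all
entropies on the activity pattern. Fix $J$ and put $\varphi(\mathcal{A})=H(Y_J\mid(M_I)_{I\in\mathcal{A}})$. Since the
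messages are independent, $\varphi$ is a joint entropy minus an additive function, and so is submodular. Being
nonnegative, it satisfies $\varphi(\mathcal{A}\cap\mathcal{B})\le\varphi(\mathcal{A})+\varphi(\mathcal{B})$. Given the
messages of one transmitter $j\in J$, the sequence $Y_J$ is determined by one bit per active use. Thus
$\varphi(\{I:I\ni j\})\le n/m$, and intersecting over $j\in J$ gives $\varphi(\{I:I\supseteq J\})\le Ln/m$.

Let $\mathcal{D}$ be a down-set and $M'=(M_I)_{I\notin\mathcal{D}}$. If $J\notin\mathcal{D}$, then $M'$ includes every
$M_I$ with $I\supseteq J$. By Fano's inequality,
\[
n\sum_{I\in\mathcal{D}}R_I-o(n)\ \le\ \sum_JH(Y_J\mid M')\ \le\
\sum_{J\in\mathcal{D}}\frac{n(b_J+1)}{m}+\sum_{J\notin\mathcal{D}}\frac{Ln}{m}.
\]
So this capacity region satisfies (\ref{eq:MAC}) up to $O(1/m)$, and the intersection over all $m$ satisfies it exactly.
A universal operation can be placed in front of any code, so its direction lies in the cone. Each arc is the direction of
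an operation that relabels or discards one bit. Hence the arcs are the directions of the distinct operations. \qed

\section{Appendix}

The first lemma is the standard weighted form of Hall's theorem, a case of Gale's supply--demand theorem \cite{Gale}.

\begin{lemma}\label{lem:hall}
Let a finite bipartite graph have demands $d_v\ge0$ on one side and supplies $u_w\ge0$ on the other. Suppose that every
set of vertices with positive demands has total demand at most the total supply of its neighbors. Then there are numbers
$y_{vw}\ge0$ on the edges with $\sum_wy_{vw}=d_v$ for all $v$ and $\sum_vy_{vw}\le u_w$ for all $w$.
\end{lemma}

\begin{lemma}\label{lem:irred}
No column of $\mathbf{H}$ is a nonnegative combination of the others.
\end{lemma}

\begin{proof}
For each column $\mathbf{h}$ it suffices to give a vector $\mathbf{f}$ with $\mathbf{f}^T\mathbf{h}>0$ whose inner
product with every other column is at most zero. For types (a) to (e), the conditions $\mathbf{f}^T\mathbf{h}\le0$ are
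listed below. The vector in each row violates the condition in that row for $(i,j,k)=(1,2,3)$ and satisfies the other
fifteen.
\[
\begin{array}{cll}
\text{(a)} & f_i\le f_{ij} & (1,0,1,0,1,1,1)\\
\text{(b)} & f_{ij}\le f_i+f_j & (0,0,1,1,1,1,1)\\
\text{(c)} & f_{123}\le f_k+f_{ij} & (2,2,0,2,2,2,3)\\
\text{(d)} & f_{ij}\le f_{123} & (1,1,1,2,1,1,1)\\
\text{(e)} & 2f_{123}\le f_{12}+f_{13}+f_{23}\qquad & (1,1,1,1,1,1,2)
\end{array}
\]
Permuting the receivers covers the remaining columns.
\end{proof}

\end{document}
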